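\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{mathpazo,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\lio}{\mu_{\mathrm{Lio}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The speed of progress in fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gadre and Hensel showed that a typical geodesic ray in the fibre of a hyperbolic 3-manifold, or of certain surface group extensions, has positive speed in the ambient metric. We show that the speed is at least $1/\delta$ for every isometric action of a closed surface group with finite critical exponent $\delta$. This bound is optimal among the word metrics of any given ambient group. It is never attained in infinite hyperbolic extensions or in the Birman exact sequence. For fibered hyperbolic 3-manifolds the bound reads $1/2$, and our main result is that here there is a universal gap: the speed is at least $1/2+\varepsilon$, with $\varepsilon>0$ independent of the genus, the monodromy and the hyperbolic metric on the fibre. Consequently, the images of Lebesgue measure under Cannon--Thurston maps have Hausdorff dimension bounded away from $2$.
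\end{abstract}

\maketitle

\section{Introduction}

This article is about how fast a typical geodesic of a distorted surface group travels in the ambient space.

\smallskip
Throughout, $\Sigma=\Pi\backslash\HH^2$ is a closed orientable hyperbolic surface, and rays $\gamma$ in $\HH^2$ are sampled by the Liouville probability measure $\lio$ on $T^1\Sigma$. Suppose that $\Pi$ acts by isometries on a separable metric space $(Y,D)$ with base-point $o$. We call a map $f\colon\HH^2\to Y$ \emph{admissible} if it is Borel, equivariant and bounded on compact sets, and we write $D_f(x,x')=D(fx,fx')$. The \emph{speed} and the \emph{critical exponent} of the action are
\[
\ell=\lim_{T\to\infty}\frac{D_f(\gamma_0,\gamma_T)}{T},\qquad
\delta=\inf\Big\{s>0:\sum_{h\in\Pi}e^{-sD(o,ho)}<\infty\Big\}.
\]
The limit exists almost surely, and depends neither on the ray nor on $f$.

\smallskip
Using ladders, Gadre and Hensel \cite{GH} proved that $\ell>0$ when $Y$ is a hyperbolic extension of $\Pi$, the universal cover of a fibered hyperbolic 3-manifold, the mapping class group $\mathrm{Mod}(\Sigma-p)$, or the bundle over a Teichm\"uller disc. Their lower bounds are not explicit and depend on the example. Our starting point is an estimate that needs no geometry of $Y$ and whose constants are absolute.

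\begin{theorem}\label{t.general}
Suppose that $\delta<\infty$. For every admissible $f$ and all $T,R>0$,
\[
\lio\big\{\delta D_f(\gamma_0,\gamma_T)<T-R\big\}\leqslant 4e^{-R/2}.
\]
Almost every ray satisfies $\delta D_f(\gamma_0,\gamma_T)\geqslant T-3\log T$ for all large $T$, and so $\ell\geqslant1/\delta$. For $c\geqslant0$, the endpoints of rays with $\liminf D_f(\gamma_0,\gamma_T)/T\leqslant c$ form a set of Hausdorff dimension at most $c\delta$.
\end{theorem}

In particular, linear progress fails only on a set of dimension zero. The proof is short, and most of the article is about whether the bound $1/\delta$ can be improved. We consider two contexts.

\smallskip
The first is that of word metrics. Let $\Gamma$ be any finitely generated group that contains $\Pi$. A finite symmetric generating set $S$ gives a speed $\ell_S$ and an exponent $\delta_S\leqslant\log|S|$, so Theorem~\ref{t.general} applies.

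\begin{theorem}\label{t.word}
Let $\Gamma$ be a finitely generated group containing $\Pi$.
\begin{enumerate}
\item The infimum of $\delta_S\ell_S$ over all $S$ equals $1$.
\item If $\Pi$ is normal, of infinite index and with finite centraliser, then $\delta_S\ell_S>1$ for every $S$.
\end{enumerate}
\end{theorem}

Part (2) covers every hyperbolic extension $1\to\Pi\to\Gamma\to Q\to1$ with $Q$ infinite, since non-elementary subgroups of hyperbolic groups have finite centralisers. It covers the Birman exact sequence, since $\mathrm{Mod}(\Sigma-p)$ embeds in $\mathrm{Aut}(\Pi)$.

\smallskip
The second context is that of fibered 3-manifolds. Here $\delta=2$, so $\ell\geqslant1/2$. The genus, the monodromy and the metric on the fibre can all be varied, and Theorem~\ref{t.word}(1) might suggest that $1/2$ can be approached. Our main result is that it cannot.

\begin{theorem}\label{t.fibered}
There is an absolute constant $\varepsilon>0$ with the following property. Let $M$ be any closed hyperbolic 3-manifold that fibres over the circle with fibre $\Sigma$, and give $\Sigma$ any hyperbolic metric. Then the speed in $\HH^3$ satisfies
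\[
\ell\geqslant\tfrac12+\varepsilon,
\]
and the Cannon--Thurston map $S^1\to S^2$ sends a set of full Lebesgue measure to a set of Hausdorff dimension at most $2-\varepsilon$.
\end{theorem}

Neither the fibration nor the dimension is essential.

\begin{theorem}\label{t.gap}
For each $n\geqslant3$ and $\delta_0>1$ there is $\varepsilon=\varepsilon(n,\delta_0)>0$ such that, for every $\Sigma$, every discrete faithful representation $\Pi\to\mathrm{Isom}(\HH^n)$ with $\delta\geqslant\delta_0$ satisfies $\delta\ell\geqslant1+\varepsilon$.
\end{theorem}

Fuchsian representations show that one cannot take $\delta_0=1$.

\subsection*{Proof Strategy}
Theorem~\ref{t.general} bounds $\delta D_f(\gamma_0,\gamma_T)-T$ from below. If $\delta\ell=1$ and typical rays backtrack by a bounded amount on average, then this quantity is bounded in $L^1$, uniformly in $T$. So in each context there is a geometric part, which bounds the backtracking, and a dynamical part, which rules out boundedness in $L^1$.

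\smallskip
For Theorem~\ref{t.gap} the backtracking must be bounded independently of the surface and the representation, where no quasi-isometry constants are available. We take $f$ to be the barycentre map and derive the bound from the spectral gap of $\HH^2$. A sequence with $\delta\ell\to1$ then has a limit, which is a random map $\HH^2\to\HH^n$ whose distance function has a $\mathrm{PSL}(2,\RR)$-invariant law. Its boundary values force the kernel $|\xi-\eta|^{2/\delta}$ on the circle to have finite rank. This is false when $\delta>1$.

\subsection*{Earlier work and other sampling methods}
Inequalities of the form $\delta\ell\geqslant1$ are familiar. For random walks, this is Guivarc'h's inequality, whose strictness in hyperbolic groups is studied in \cite{GMM}. For undistorted actions in negative curvature, the inequality and its equality case appear in work of Burger \cite{Bur}, Knieper \cite{Kni} and Cantrell--Tanaka \cite{CaTa}. For random reduced words in a free group, Kaimanovich, Kapovich and Schupp \cite{KKS} proved generic linear distortion in arbitrary ambient groups. They also found a gap for the stretching factors of automorphisms of a fixed free group.

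\smallskip
The image of Lebesgue measure under the Cannon--Thurston map \cite{CT} is known to be singular, by work of Tukia \cite{Tuk}. Gadre, Maher, Pfaff and Uyanik \cite{GMPU}, Kim and Zimmer \cite{KZ}, and Hamenst\"adt \cite{Ham} prove singularity for large classes of measures, including stationary ones. For Lebesgue measure, Theorem~\ref{t.fibered} strengthens singularity to a drop in dimension that is uniform over all manifolds, in the spirit of Bourgain's theorem on harmonic measure \cite{Bou}. Up to normalisation, the speed in $\HH^3$ is the Lyapunov exponent of Deroin and Dujardin \cite{DD1}, who use it to bound dimension in \cite{DD2}.

\subsection*{Future Directions}
Our proof of Theorem~\ref{t.fibered} uses compactness and gives no value for $\varepsilon$. We do not know the infimum of the speed over all fibered manifolds. We also do not treat the bundle over a Teichm\"uller disc, where we have no bound on $\delta$.

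\section{Linear progress for isometric actions}

\subsection{Sampling geodesics}
We write $d$ for the metric on $\HH^2$, $x_0$ for a base-point, $\nu_x$ for the visual probability measure on $S^1$ seen from $x$, and $g_t$ for the geodesic flow. The geodesic with initial vector $v$ is $\gamma$.

\smallskip
By cocompactness, any two admissible maps are a bounded distance apart, and each satisfies
\begin{equation}\label{e.lip}
D_f(x,x')\leqslant A\,(d(x,x')+1)
\end{equation}
for some $A\geqslant1$. In particular $\delta>0$. Let $\bar D(T)$ be the $\lio$-mean of $D_f(\gamma_0,\gamma_T)$. By Kingman's theorem and ergodicity, the speed exists almost surely and equals $\lim\bar D(T)/T$. Asymptotic rays have the same speed. So the endpoints of rays of speed $\ell$ form a $\Pi$-invariant conull set $S^1_*\subset S^1$.

\smallskip
Let $G=\mathrm{PSL}(2,\RR)$ and identify $T^1\Sigma$ with $\Pi\backslash G$. If $E(x,\xi,\dots)$ is a $\Pi$-invariant function of several points of $\HH^2\cup S^1$, we write
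\[
\EE\,E(x,\xi,\dots)=\int_{\Pi\backslash G}E(gx,g\xi,\dots)\,d\lio .
\]
This is a $G$-invariant function of the same points. For example, $\EE D_f(x,x')=\bar D(d(x,x'))$.

\subsection{Cones}
The following argument is a symmetrised form of the Patterson--Sullivan shadow estimate.

\begin{proof}[Proof of Theorem~\ref{t.general}]
Fix $s>\delta$. For $x\in\HH^2$, let $m_x$ be the measure that gives each point $hx_0$ the mass $e^{-sD(fx,ho)}$. Its total mass $M(x)$ is finite, and $m_x\geqslant e^{-sD_f(x,x')}m_{x'}$.

For a unit vector $v$ at $x$, let $C(v,\theta)$ be the set of points other than $x$ that are seen from $x$ at angle at most $\theta$ from $v$. The function $q(v,\theta)=m_x(C(v,\theta))/M(x)$ descends to $T^1\Sigma$. Averaging over each tangent circle shows that its mean is at most $\theta/\pi$.

Set $\theta=e^{-R/2}$, $\theta'=4e^{-T}/\theta$ and $w=-g_Tv$. The angles adjacent to a side of length $T$ in a hyperbolic triangle satisfy $\tan(\theta_1/2)\tan(\theta_2/2)\leqslant e^{-T}$. Hence the complement of $C(w,\theta)$ lies in $C(v,\theta')$, and the same holds with $v$ and $w$ exchanged. Outside a set of measure $4\theta/\pi$, both $q(v,\theta)$ and $q(w,\theta)$ are at most $1/2$. In that case
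\[
q(v,\theta')+q(w,\theta')\geqslant\frac12\Big(\frac{M(\gamma_T)}{M(\gamma_0)}+\frac{M(\gamma_0)}{M(\gamma_T)}\Big)e^{-sD_f(\gamma_0,\gamma_T)}\geqslant e^{-sD_f(\gamma_0,\gamma_T)}.
\]
By Markov's inequality,
\[
\lio\{sD_f(\gamma_0,\gamma_T)<T-R\}\leqslant\frac{4\theta}{\pi}+\frac{2\theta'}{\pi}e^{T-R}=\frac{12}{\pi}e^{-R/2}.
\]
Letting $s$ decrease to $\delta$ proves the first claim. The second follows from \eqref{e.lip} and the Borel--Cantelli lemma, applied at integer times with $R=\frac52\log T$.

Finally, let $c'>c$. The endpoint of a ray of lower speed at most $c$ lies in the shadow from $x_0$ of $B(hx_0,\diam\Sigma)$ for infinitely many $h$ with $D(o,ho)\leqslant c'd(x_0,hx_0)$. These shadows have length $O(e^{-d(x_0,hx_0)})$, and the sum of $e^{-sc'd(x_0,hx_0)}$ over such $h$ is finite. So the dimension is at most $sc'$.
\end{proof}

The tail bound shows that the negative part of $\delta D_f(\gamma_0,\gamma_T)-T$ has mean at most $8$. Therefore
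\begin{equation}\label{e.L1}
\EE\,|\delta D_f(x,x')-T|\leqslant\delta\bar D(T)-T+16\qquad\text{when }d(x,x')=T.
\end{equation}

\section{Hyperbolic geometry}

In this section $\Pi$ acts discretely and faithfully on $Y=\HH^n$. Thus $\delta\leqslant n-1$, and $\ell>0$ by Theorem~\ref{t.general}. The symbol $C_n$ denotes constants that depend on $n$ alone.

\smallskip
We write $(\cdot|\cdot)_y$ for the Gromov product and $B_z(y,y')=\lim_{q\to z}(D(y,q)-D(y',q))$ for the Busemann cocycle, and we use the same notation in $\HH^2$. For points $z,w$ at infinity,
\begin{equation}\label{e.gromov}
(z|w)_y=-\log\sin\tfrac12\angle_y(z,w),\qquad 2(z|w)_y-2(z|w)_{y'}=B_z(y,y')+B_w(y,y').
\end{equation}

\subsection{The boundary map}
The first two lemmas are of a standard kind. Their constants may depend on the surface, the action and the admissible map $f$.

\begin{lemma}\label{l.boundary}
If $\gamma$ is a ray to $\xi\in S^1_*$, then $f\gamma_t$ converges to a point $\varphi\xi\in\partial\HH^n$, and $B_{\varphi\xi}(o,f\gamma_t)/t\to\ell$. The map $\varphi$ is equivariant and independent of $f$. Its image has Hausdorff dimension at most $1/\ell$, and the measures $\lambda_x=\varphi_*\nu_x$ have no atoms.
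\end{lemma}

\begin{proof}
The law of cosines gives $\angle_o(q,q')\leqslant Ce^{-(q|q')_o}$. By \eqref{e.lip}, $(f\gamma_t|f\gamma_{t'})_o=\ell t+o(t)$ for $|t-t'|\leqslant1$. Summing angles, we see that $f\gamma_t$ converges and that $\angle_o(f\gamma_t,\varphi\xi)\leqslant e^{-\ell t+o(t)}$. Since $D(o,f\gamma_t)=\ell t+o(t)$, this gives the Busemann estimate. Paths at bounded distance have the same limit, so $\varphi$ is well defined, equivariant and independent of $f$.

Fix $0<\ell'<\ell$. Let $E_k$ be the set of $\xi\in S^1_*$ whose ray from $x_0$ has $D(o,f\gamma_t)\geqslant\ell't$ and $\angle_o(f\gamma_t,\varphi\xi)\leqslant e^{-\ell't}$ for all $t\geqslant k$. Two rays at angle $e^{-t}$ are within distance $1$ at time $t$. It follows that $\varphi$ is $\ell'$-H\"older on $E_k$. The sets $E_k$ cover $S^1_*$, which gives the dimension bound.

If $\lambda_x$ had an atom, then $\{(\xi,\eta):\varphi\xi=\varphi\eta\}$ would be conull, as $\Pi$ is ergodic on $S^1\times S^1$. Then $\Pi$ would fix a point of $\partial\HH^n$. A discrete group with this property is virtually abelian.
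\end{proof}

\begin{lemma}\label{l.finite}
We have $\sup_{z\in\partial\HH^n}\int(z|w)_o\,d\lambda_{x_0}(w)<\infty$.
\end{lemma}

\begin{proof}
By cocompactness and the absence of atoms, there is $\theta_0>0$ such that, for all $x$, a set of angular diameter at most $\theta_0$ seen from $fx$ has $\lambda_x$-measure less than $1/3$. Consider the caps $K_k=\{w:(z|w)_o\geqslant kb\}$ for $k\geqslant1$. The cap $K_{k+1}$ and the complement of $K_k$ bound half-spaces at distance at least $b$. We fix $b$ so large that, from any point of $\HH^n$, one of these two sets has angular diameter at most $\theta_0$. The harmonic functions $u_k(x)=\lambda_x(K_k)$ then satisfy $u_k\geqslant2/3$ wherever $u_{k+1}\geqslant1/3$.

For $k$ larger than a constant independent of $z$, we have $u_{k+1}(x_0)<1/3$. Run Brownian motion from $x_0$, and let $p$ be the probability that $u_{k+1}$ reaches $1/3$. If it does not, then $u_{k+1}$ tends to $0$, because its boundary values are $0$ and $1$. Optional stopping gives $u_{k+1}(x_0)=p/3$ and $u_k(x_0)\geqslant2p/3$. So $u_k(x_0)$ decays geometrically, uniformly in $z$.
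\end{proof}

\subsection{Averages}
On average, the boundary map multiplies Busemann cocycles by exactly $\ell$. We define the \emph{energy} of $f$ at $x$ by
\[
V(x)=\iint(z|w)_{fx}\,d\lambda_x(z)\,d\lambda_x(w).
\]
This function is $\Pi$-invariant, and it is bounded by Lemma~\ref{l.finite}.

\begin{lemma}\label{l.mean}
There is a constant $\kappa\leqslant\EE V$ such that, for all $x,x'$ and all $\xi\neq\eta$,
\[
\EE\,B_{\varphi\xi}(fx,fx')=\ell\,B_\xi(x,x'),\qquad\EE\,(\varphi\xi|\varphi\eta)_{fx}=\ell\,(\xi|\eta)_x+\kappa.
\]
\end{lemma}

\begin{proof}
The first average, say $\beta_\xi(x,x')$, is a $G$-invariant, locally bounded, additive cocycle. Hence $g\mapsto\beta_\xi(x_0,gx_0)$ is a locally bounded homomorphism from the stabiliser of $\xi$ to $\RR$. The stabiliser is the affine group of the line and is transitive on $\HH^2$. So $\beta_\xi$ is a multiple of $B_\xi$. The multiple is $\ell$, by Lemma~\ref{l.boundary} and bounded convergence.

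By \eqref{e.gromov}, the difference $\EE(\varphi\xi|\varphi\eta)_{fx}-\ell(\xi|\eta)_x$ is therefore independent of $x$. It is $G$-invariant, and $G$ is transitive on pairs of distinct points, so it is a constant $\kappa\in[0,\infty]$. Integrating against $\nu_x\times\nu_x$ gives $\kappa\leqslant\EE V$.
\end{proof}

\subsection{Barycentres}
Up to an additive constant, the function $y\mapsto\iint(z|w)_y\,d\lambda_x\,d\lambda_x$ equals $\int B_z(y,o)\,d\lambda_x(z)$. As $\lambda_x$ has no atoms, it is proper and strictly convex. Its minimum point is the \emph{barycentre} of $\lambda_x$; see \cite{DE,BCG}. For the rest of this section, $fx$ is this barycentre. The map $f$ is equivariant, and the next lemma shows that it is admissible.

\begin{lemma}\label{l.equi}
The map $f$ is smooth. Its Lipschitz constant on $B(x,r)$ is bounded in terms of $r$ and an upper bound for $V(x)$ alone.
\end{lemma}

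\begin{proof}
At $fx$, the Hessian of $\int B_z(\cdot,o)\,d\lambda_x$ in a unit direction $e$ is $\int\sin^2\angle(e,z)\,d\lambda_x(z)$. Suppose $V(x)\leqslant K$. By \eqref{e.gromov}, a cap of angular radius $\theta<\pi/2$ seen from $fx$ has measure at most $(K/|\log\sin\theta|)^{1/2}$. Applying this to small caps about $\pm e$, we bound the Hessian below by some $c(K)>0$.

The derivative of $\nu_x$ along a unit vector $v$ is $\cos\angle_x(v,\xi)\,d\nu_x(\xi)$, which has total variation at most $1$. By the implicit function theorem, $f$ is smooth and $\|df_x\|\leqslant1/c(K)$. Finally, $\nu_{x'}\leqslant e^{d(x,x')}\nu_x$ and $fx'$ is a minimiser, so $V(x')\leqslant e^{2d(x,x')}V(x)$.
\end{proof}

\subsection{Non-backtracking}
We come to the uniform estimate on which Theorem~\ref{t.gap} rests.

\begin{proposition}\label{p.energy}
The barycentre map satisfies $\EE V\leqslant C_n(1+\ell)$.
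\end{proposition}

For distinct $z,w\in\partial\HH^n$, let $N(z,w)=\{y:\angle_y(z,w)\geqslant\pi/2\}$. This is the tube of radius $r_0=\operatorname{arsinh}1$ about the geodesic from $z$ to $w$. On $\HH^2\times\HH^n$ we define the $\Pi$-invariant function
\[
F(x,y)=(\lambda_x\times\lambda_x)\{(z,w):y\in N(z,w)\},
\]
which is smooth in $x$. We will compare $F^2$ with the energy, and $|\nabla_xF|^2$ with the speed.

\begin{lemma}\label{l.five}
For every $x$, we have $V(x)\leqslant C_n+C_n\int_{\HH^n}F(x,y)^2\,dy$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_5$ be independent with law $\lambda_x$. Let $q$ be the centre of the ideal triangle $z_3z_4z_5$, and put $r=(z_1|z_2)_q$. Since $q$ is independent of $(z_1,z_2)$ and $fx$ is a minimiser, the expectation of $r$ is at least $V(x)$.

Seen from $q$, the points $z_3,z_4,z_5$ make angles of $2\pi/3$ with each other. So two of them, say $z_i$ and $z_j$, make angles of at least $\pi/3$ with $z_1$. If $r$ exceeds an absolute constant, they also make angles of at least $\pi/4$ with $z_2$. There is then an absolute constant $C$ such that the geodesics $(z_1,z_i)$ and $(z_2,z_j)$ both pass within $r_0/2$ of every point of $[q,z_1)$ whose distance from $q$ lies in $[C,r-C]$. Hence, in all cases,
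\[
r\leqslant C_n+C_n\sum_{i\neq j\in\{3,4,5\}}\vol\big(N(z_1,z_i)\cap N(z_2,z_j)\big).
\]
By independence, each volume has expectation $\int F(x,y)^2\,dy$.
\end{proof}

\begin{lemma}\label{l.dirichlet}
Let $\omega$ be the volume of the unit ball in $\RR^{n-1}$. Then
\[
\EE\int_{\HH^n}|\nabla_xF(x,y)|^2\,dy\leqslant2\omega\ell.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a signed measure of total mass zero with $|\sigma|\leqslant\lambda_x$. The integral $Q(\sigma)=\iint(z|z')_o\,d\sigma\,d\sigma$ converges absolutely by Lemma~\ref{l.finite}, and is independent of $o$ by \eqref{e.gromov}. We claim that, for every $w\in\partial\HH^n$,
\begin{equation}\label{e.crofton}
\int_{\HH^n}\big(\sigma\{z:y\in N(z,w)\}\big)^2\,dy=\omega\,Q(\sigma).
\end{equation}

Use the upper half-space model with $w=\infty$ and $o=(0,1)$. Then $N(z,w)$ is the cone $\{(p,t):|p-z|\leqslant t\}$. Write $\chi_z$ for its indicator function. As $\sigma$ has mass zero, the integrand in \eqref{e.crofton} equals $-\frac12\iint|\chi_z-\chi_{z'}|\,d\sigma\,d\sigma$. By scaling, the integral of $|\chi_z-\chi_{z'}|$ over $\{t>\tau\}$ is $\Psi(|z-z'|/\tau)$, where
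\[
\Psi(r)=\int_{1/r}^\infty\big|B(0,t)\,\triangle\,B(e_1,t)\big|\,t^{-n}\,dt
\]
and the balls are in $\RR^{n-1}$. This last integrand is $O(t^{-2})$ for large $t$, and equals $2\omega/t$ for $t\leqslant1/2$. So $\Psi$ is bounded on $(0,2]$, and $\Psi(r)-2\omega\log r$ is constant on $[2,\infty)$.

Using mass zero again, the part of the integral \eqref{e.crofton} over $\{t>\tau\}$ equals
\[
-\tfrac12\iint\big(\Psi(|z-z'|/\tau)+2\omega\log\tau\big)\,d\sigma\,d\sigma.
\]
For $\tau\leqslant1$ the integrand is dominated by $2\omega\big|\log|z-z'|\big|+C_n$. This is integrable by Lemma~\ref{l.finite}, because
\[
-\log|z-z'|=(z|z')_o-(z|w)_o-(z'|w)_o.
\]
As $\tau\to0$ we obtain $-\omega\iint\log|z-z'|\,d\sigma\,d\sigma=\omega Q(\sigma)$, which proves the claim.

Now let $v_1,v_2$ be an orthonormal basis at $x$, and let $\sigma_i$ be the image under $\varphi$ of $\cos\angle_x(v_i,\xi)\,d\nu_x(\xi)$. The derivative of $F$ along $v_i$ is $2\int\sigma_i\{z:y\in N(z,w)\}\,d\lambda_x(w)$. By Cauchy--Schwarz and \eqref{e.crofton},
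\[
\int|\nabla_xF|^2\,dy\leqslant4\omega\big(Q(\sigma_1)+Q(\sigma_2)\big)=4\omega\iint(\varphi\xi|\varphi\eta)_{fx}\cos\angle_x(\xi,\eta)\,d\nu_x\,d\nu_x.
\]
We average this using Lemma~\ref{l.mean}. The constant $\kappa$ integrates to zero against the cosine, and what remains is
\[
4\omega\ell\cdot\frac1{2\pi}\int_0^{2\pi}-\log\big(\sin\tfrac\theta2\big)\cos\theta\,d\theta=2\omega\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.energy}]
A compactly supported Lipschitz function $u$ on $[0,\infty)$ satisfies
\[
\int u^2\sinh r\,dr\leqslant\int u^2\cosh r\,dr=-2\int uu'\sinh r\,dr,
\]
and so $\int u^2\sinh r\,dr\leqslant4\int(u')^2\sinh r\,dr$. By considering $\max(u-c,0)$ as $c\to0$, we extend this inequality to smooth $u\geqslant0$ that tend to zero at infinity.

By Fatou's theorem, for almost every $\xi$ the measure $\lambda_x$ converges to the point mass at $\varphi\xi$ as $x\to\xi$ along the ray from $x_0$. Along such a ray, $F(x,y)\to0$ for every $y$. Integrating in polar coordinates, we get
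\[
\int_{\HH^2}F(x,y)^2\,dx\leqslant4\int_{\HH^2}|\nabla_xF(x,y)|^2\,dx\qquad\text{for every }y.
\]

Since the action on $\HH^n$ is discrete and faithful, there are Borel fundamental domains $\Delta\subset\HH^2$ and $\Delta'\subset\HH^n$ for $\Pi$. Integrate the last inequality over $y\in\Delta'$. Both $\HH^2\times\Delta'$ and $\Delta\times\HH^n$ are fundamental domains for the diagonal action, so we may replace the first by the second. Dividing by the area of $\Sigma$ and using Lemma~\ref{l.dirichlet}, we find that $\EE\int F^2\,dy\leqslant8\omega\ell$. Lemma~\ref{l.five} completes the proof.
\end{proof}

\begin{corollary}\label{c.defect}
The barycentre map satisfies $\bar D(T)\leqslant\ell T+C_n(1+\ell)$ for all $T>0$.
\end{corollary}

\begin{proof}
Let $d(x,x')=T$. Let $\xi$ be the endpoint of the ray from $x'$ through $x$, and let $\eta_1,\eta_2$ be the endpoints of the perpendicular to this ray at $x'$. Denote the images of $x,x',\xi,\eta_i$ under $f$ and $\varphi$ by $y,y',z,w_i$. We have
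\[
D(y,y')=B_z(y',y)+2(z|y')_y.
\]
The triangle inequality gives $(z|y')_y\leqslant(z|w_i)_y+(y|w_i)_{y'}$ for each $i$. Hyperbolicity gives $\min_i(y|w_i)_{y'}\leqslant(w_1|w_2)_{y'}+C_n$. Hence
\[
(z|y')_y\leqslant(z|w_1)_y+(z|w_2)_y+(w_1|w_2)_{y'}+C_n.
\]
Now $B_\xi(x',x)=T$, $(\xi|\eta_i)_x\leqslant1$ and $(\eta_1|\eta_2)_{x'}=0$. By Lemma~\ref{l.mean}, $\bar D(T)\leqslant\ell T+4\ell+6\kappa+C_n$. Proposition~\ref{p.energy} bounds $\kappa$.
\end{proof}

\section{Invariant random maps}

We now show that the maps which would arise in the limit do not exist. In this section, $\EE$ is the expectation for the random map in question. We will use the theorem of Koml\'os \cite{Kom}: a bounded sequence in $L^1$ of a probability space has a subsequence such that the Ces\`aro means of every further subsequence converge almost surely to one and the same integrable function.

\begin{proposition}\label{p.rigid}
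Let $0<\alpha<1$. There is no random continuous map $f\colon\HH^2\to\HH^n$ such that the law of $D_f$ is $G$-invariant and
\[
\sup_{x,x'}\EE\,|D_f(x,x')-\alpha\,d(x,x')|<\infty.
\]
\end{proposition}

The dimension must be finite here, as the equivariant maps to $\HH^\infty$ of Monod and Py \cite{MP} show. The second step below is an instance of Schmidt's principle that tight cocycles are coboundaries \cite{Sch}, and the rank computation goes back to Schoenberg \cite{Scho}.

\begin{proof}
Suppose that $f$ exists, and put $W=D_f-\alpha d$. Let $\Omega$ be the space of continuous functions on $\HH^2\times\HH^2$, equipped with the law of $D_f$. The group $G$ acts on $\Omega$ continuously and preserves the measure. This gives a strongly continuous isometric representation on $L^1(\Omega)$, in which $g\cdot W(x,x')=W(gx,gx')$.

\smallskip
\emph{Boundary values.} The difference $(fp|fp')_{fx}-\alpha(p|p')_x$ is bounded in $L^1$. So if $p,p'\to\xi\in S^1$, then $(fp|fp')_{fx}\to\infty$ in probability. It follows that $fp$ converges in probability to a random point $\varphi\xi\in\partial\HH^n$. For $\xi\neq\eta$, define
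\begin{align*}
c_\xi(x,x')&=B_{\varphi\xi}(fx,fx')-\alpha B_\xi(x,x')=\lim_{p\to\xi}\big(W(x,p)-W(x',p)\big),\\
Z_x(\xi,\eta)&=2(\varphi\xi|\varphi\eta)_{fx}-2\alpha(\xi|\eta)_x=\lim_{p\to\xi,\ p'\to\eta}\big(W(x,p)+W(x,p')-W(p,p')\big),
\end{align*}
with limits in probability. By Fatou's lemma, these are uniformly bounded families in $L^1(\Omega)$. They are $G$-equivariant, $c_\xi$ is an additive cocycle, and \eqref{e.gromov} gives
\begin{equation}\label{e.Z}
Z_x(\xi,\eta)-Z_{x'}(\xi,\eta)=c_\xi(x,x')+c_\eta(x,x').
\end{equation}

\smallskip
\emph{The cocycle is a coboundary.} Let $\gamma$ be the ray from $x$ to $\xi$, and put
\[
u_N(x,\xi)=\frac1N\int_0^Nc_\xi(x,\gamma_t)\,dt.
\]
Apply the theorem of Koml\'os for one pair $(x,\xi)$. As $G$ is transitive on such pairs, the same Ces\`aro means converge for every pair. The limits $U(x,\xi)\in L^1(\Omega)$ satisfy $g\cdot U(x,\xi)=U(gx,g\xi)$. We claim that
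\begin{equation}\label{e.cob}
U(x,\xi)-U(x',\xi)-c_\xi(x,x')=0.
\end{equation}
If $x'=\gamma_\tau$, this holds because
\[
u_N(x,\xi)-u_N(x',\xi)-c_\xi(x,x')=\frac1N\Big(\int_0^\tau-\int_N^{N+\tau}\Big)c_\xi(x,\gamma_t)\,dt
\]
tends to zero in $L^1$. So, in general, the left side of \eqref{e.cob} does not change when $x$ and $x'$ slide along their rays to $\xi$. Slide them so that $d(x,x')\to0$. Then $U(x,\xi)-U(x',\xi)\to0$ in $L^1$, by equivariance and strong continuity. Also $|c_\xi(x,x')|\leqslant D_f(x,x')+\alpha d(x,x')$, which tends to zero in probability because $D_f$ is continuous and has invariant law. This proves the claim.

\smallskip
\emph{Invariance.} By \eqref{e.Z} and \eqref{e.cob}, the vector
\[
\Phi(\xi,\eta)=Z_x(\xi,\eta)-U(x,\xi)-U(x,\eta)\in L^1(\Omega)
\]
does not depend on $x$. It is therefore fixed by a nontrivial translation $a$ along the geodesic $(\xi,\eta)$. We now use Mautner's argument. If $u\in G$ is unipotent and fixes $\xi$ or $\eta$, then $\|u\Phi-\Phi\|=\|a^kua^{-k}\Phi-\Phi\|$ tends to zero as $k\to\infty$ or as $k\to-\infty$. Such elements generate $G$, so $\Phi(\xi,\eta)$ is fixed by $G$. By equivariance, $\Phi=\Phi(\xi,\eta)$ does not depend on the pair.

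\smallskip
\emph{Rank.} Fix $x$, and let $\xi_1,\dots,\xi_{n+3}$ be seen from $x$ at distinct angles $\theta_i\in(0,\pi)$. Let $e_i$ be the unit vector at $fx$ that points to $\varphi\xi_i$, and put $U_i=U(x,\xi_i)$. By \eqref{e.gromov}, almost surely
\[
\frac{1-\langle e_i,e_j\rangle}{2}=e^{-\Phi-U_i-U_j}\Big(\frac{1-\cos(\theta_i-\theta_j)}{2}\Big)^{\alpha}\qquad\text{for all }i,j,
\]
the case $i=j$ being trivial. The matrix on the left has rank at most $n+1$.

Since $0<\alpha<1$, we have $(1-t)^\alpha=1-\sum_{k\geqslant1}b_kt^k$ on $[-1,1]$, with all $b_k>0$. The matrices $(\cos^k(\theta_i-\theta_j))$ are positive semi-definite by the Schur product theorem, and they tend to the identity as $k\to\infty$. So their sum with weights $b_k$ is positive definite. The matrix $((1-\cos(\theta_i-\theta_j))^\alpha)$ thus differs from an invertible matrix by one of rank one. Hence the matrix on the right has rank at least $n+2$, a contradiction.
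\end{proof}

\section{The speed gap for fibered hyperbolic 3-manifolds}

\begin{proof}[Proof of Theorem~\ref{t.gap}]
Suppose that the theorem fails for some $n$ and $\delta_0$. By Theorem~\ref{t.general}, there are then surfaces $\Sigma_k=\Pi_k\backslash\HH^2$ and discrete faithful actions with $\delta_0\leqslant\delta_k\leqslant n-1$ and $\delta_k\ell_k\to1$. We may assume that $1/\delta_k$, and hence $\ell_k$, converges to some $\alpha\in(0,1)$.

Let $f_k$ be the barycentre map. Choose $g$ according to normalised Haar measure on a Borel fundamental domain for $\Pi_k$ in $G$. Let $\tilde f_k$ be the map $f_k\circ g$ followed by the transvection of $\HH^n$ that takes $f_k(gx_0)$ to $o$. The function $D_{\tilde f_k}$ depends only on $\Pi_kg$, so its law is $G$-invariant.

By Proposition~\ref{p.energy}, the energies of $f_k$ at $gx_0$ have uniformly bounded mean. By Lemma~\ref{l.equi} and Arzel\`a--Ascoli, the laws of $\tilde f_k$ are tight for the topology of locally uniform convergence. So a subsequence converges in law to a random continuous map $f$, and the law of $D_f$ is $G$-invariant.

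By \eqref{e.L1} and Corollary~\ref{c.defect}, there is a constant $C$ such that, for all $k,x,x'$,
\[
\EE\,|\delta_kD_{\tilde f_k}(x,x')-d(x,x')|\leqslant(\delta_k\ell_k-1)\,d(x,x')+C.
\]
Fix $x,x'$ and let $k\to\infty$. Fatou's lemma gives $\EE|D_f(x,x')-\alpha d(x,x')|\leqslant\alpha C$. This contradicts Proposition~\ref{p.rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fibered}]
The fibre group acts discretely and faithfully on $\HH^3$, and every such action has $\delta\leqslant2$. If $\delta\leqslant3/2$, then $\ell\geqslant2/3$ by Theorem~\ref{t.general}. Otherwise $\ell\geqslant(1+\varepsilon(3,3/2))/2$ by Theorem~\ref{t.gap}. So $\ell\geqslant1/2+\varepsilon$ for an absolute constant $0<\varepsilon\leqslant1/6$.

The Cannon--Thurston map is the continuous extension of the lifted fibre inclusion \cite{CT}, so it agrees with $\varphi$ on $S^1_*$. By Lemma~\ref{l.boundary}, the image of $S^1_*$ has dimension at most $1/\ell\leqslant2-\varepsilon$.
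\end{proof}

\section{The speed in surface group extensions}

We now take $Y=\Gamma$ with a word metric. We choose an admissible map $f\colon\HH^2\to\Pi$ with $d(x,f(x)x_0)\leqslant\diam\Sigma$. In this section, constants may depend on all of these data.

\begin{proof}[Proof of Theorem~\ref{t.word}(1)]
Let $S$ be the union of a fixed generating set with $\{h\in\Pi:d(x_0,hx_0)\leqslant R\}$. Then $\delta_S\leqslant\log|S|\leqslant R+O(1)$. Cutting a ray into pieces of length $R-2\diam\Sigma$ shows that $\ell_S\leqslant1/(R-2\diam\Sigma)$. Together with Theorem~\ref{t.general}, this gives $\delta_S\ell_S\to1$ as $R\to\infty$.
\end{proof}

From now on, $\Pi$ is normal in $\Gamma$ and has finite centraliser.

\subsection{Linked arcs}
Conjugation gives an action of $\Gamma$ on $S^1=\partial\Pi$ by homeomorphisms, extending that of $\Pi$. For $a\in\Gamma$ put $\nu_a=a_*\nu_{x_0}$, so that $\nu_h=\nu_{hx_0}$ for $h\in\Pi$. Balls in $\Gamma$ are finite. So for each $K$ there is $c(K)>0$ such that, for every arc $I$,
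\begin{equation}\label{e.arcs}
D(a,a')\leqslant K\ \text{ and }\ \nu_a(I)\geqslant\tfrac12\quad\Longrightarrow\quad\nu_{a'}(I)\geqslant c(K).
\end{equation}
The use of linking in the next lemma follows the treatment of point-pushing groups in \cite{GH}.

\begin{lemma}\label{l.link}
There are disjoint open arcs $J^-,J^+$ such that, for every $c>0$, only finitely many $a\in\Gamma$ satisfy both $\nu_a(J^-)\geqslant c$ and $\nu_a(J^+)\geqslant c$.
\end{lemma}

\begin{proof}
Let $\beta$ be a lift of a filling closed geodesic. The union of its translates is connected, so the elements $h\in\Pi$ for which $h\beta$ crosses $\beta$ generate $\Pi$. Choose a finite generating set $S_0$ among them. Take $J^\pm$ about the endpoints of $\beta$, so small that every pair in $J^-\times J^+$ links every pair in $hJ^-\times hJ^+$, for all $h\in S_0$.

Let $a$ be as in the statement, let $h\in S_0$, and put $x_1=a^{-1}ha\,x_0$. The arcs $a^{-1}J^\pm$ have $\nu_{x_0}$-measure at least $c$, and the arcs $a^{-1}hJ^\pm$ have $\nu_{x_1}$-measure at least $c$. The perpendicular bisector of $[x_0,x_1]$ cuts $S^1$ in two. If $d(x_0,x_1)$ is large in terms of $c$, then both arcs $a^{-1}J^\pm$ meet the side of $x_0$, and both arcs $a^{-1}hJ^\pm$ meet the side of $x_1$. This gives two unlinked pairs, which is impossible because $a$ preserves linking.

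So there are finitely many possibilities for $(a^{-1}ha)_{h\in S_0}$. This tuple determines $a$ up to the centraliser of $\Pi$.
\end{proof}

\subsection{Good times}
The next proposition is an analogue for geodesics of the deviation inequalities of Mathieu and Sisto \cite{MS}. We use the large deviation bound for the geodesic flow \cite{Kif}: if $\psi$ is continuous on $T^1\Sigma$ and $c>0$, then the Liouville measure of the set where $|\frac1T\int_0^T\psi(g_tv)\,dt-\int\psi\,d\lio|\geqslant c$ decays exponentially in $T$.

\begin{proposition}\label{p.defect}
There is a constant $C$ such that $\bar D(T)\leqslant\ell T+C$ for all $T$.
\end{proposition}

\begin{proof}
Let $I(v)\subset S^1$ be the arc of points at angle at most $\pi/2$ from $v$. The arcs $I_t=I(g_tv)$ decrease with $t$. By looking along a geodesic from $J^-$ to $J^+$, we find a non-empty bounded open set $O\subset T^1\HH^2$ and $L\geqslant1$ such that
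\[
S^1-I(v)\subset J^-\quad\text{and}\quad I(g_Lv)\subset J^+\qquad\text{for all }v\in O.
\]
Increase $L$ so that $\nu_{f\gamma_t}(I_{t+L})<1/2<\nu_{f\gamma_t}(I_{t-L})$ for all $\gamma$ and $t$. We call a time $t$ \emph{good} if $g_tv\in\Pi O$. Let $\psi\colon T^1\Sigma\to[0,1]$ be continuous, supported in the image of $O$, and of mean $p>0$. Put $K=4LA/p$.

\smallskip
Let $T,T'\geqslant L$, and let $a_0,\dots,a_m$ be a geodesic in $\Gamma$ from $f\gamma_{-T'}$ to $f\gamma_T$. For $t\in[-T'+L,T-L]$, let $i(t)$ be the first index with $\nu_{a_i}(I_t)\geqslant1/2$. By the choice of $L$, it exists and is positive. Extend $i$ to $[-T',T]$ by $0$ on the left and by $m$ on the right. Then $i$ is non-decreasing. We call $t$ \emph{pinned} if $D(a_{i(t)},f\gamma_t)\leqslant R$, where $R\geqslant A(L+1)$ is chosen below. All times outside $[-T'+L,T-L]$ are pinned.

Suppose that $t$ and $t+L$ lie in $[-T'+L,T-L]$, that $g_tv\in hO$ with $h\in\Pi$, and that $i(t+L)-i(t)\leqslant K$. Then
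\[
\nu_{a_{i(t)-1}}(hJ^-)\geqslant\tfrac12\qquad\text{and}\qquad\nu_{a_{i(t+L)}}(hJ^+)\geqslant\tfrac12.
\]
By \eqref{e.arcs} and Lemma~\ref{l.link}, the element $h^{-1}a_{i(t)}$ lies in a fixed finite set. Also $D(h,f\gamma_t)$ is bounded. So we can choose $R$, independently of $v,T,T'$, such that every such $t$ is pinned.

\smallskip
Let $t^-$ be the supremum of the pinned times in $[-T',0]$, let $t^+$ be the infimum of those in $[0,T]$, and put $r=t^+-t^-$. There are pinned times in $[t^--1,t^-]$ and in $[t^+,t^++1]$. As the path is geodesic, $i$ increases by at most $2R+A(r+3)$ on $(t^-,t^+)$. No time in this interval is pinned, so
\[
K\psi(g_tv)\leqslant i(t+L)-i(t)\qquad\text{for }t^-<t<t^+-L.
\]
Integrating, we get
\[
\int_{t^-}^{t^+}\psi(g_tv)\,dt\leqslant L+\frac LK\big(2R+A(r+3)\big)=\frac{pr}4+C_0,
\]
where $C_0$ is a constant. Let $\tau(v)$ be the supremum of those $t\geqslant0$ for which the integral of $\psi$ along the orbit over $[0,t]$ or over $[-t,0]$ is at most $pt/2+C_0$. We have shown that $\max(-t^-,t^+)\leqslant\tau(v)$. By the large deviation bound, $\tau$ is integrable.

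The geodesic $a_0,\dots,a_m$ passes within $R+A(\tau(v)+2)$ of $f\gamma_0$. Taking means, we find a constant $C$ with $\bar D(T+T')\geqslant\bar D(T)+\bar D(T')-C$. Hence $\bar D(kT)\geqslant k(\bar D(T)-C)$ for all $k$, which proves the proposition for $T\geqslant L$. For smaller $T$, use \eqref{e.lip}.
\end{proof}

\subsection{The equality case}

\begin{proof}[Proof of Theorem~\ref{t.word}(2)]
Suppose that $\delta\ell=1$, and put $W=\delta D_f-d$. We first show that $W$ is bounded below. By \eqref{e.L1} and Proposition~\ref{p.defect}, the functions
\[
u_N(v)=\frac1N\int_0^NW(\gamma_0,\gamma_t)\,dt,\qquad\Phi_N(v)=\frac1{N^2}\int_0^N\!\!\int_0^NW(\gamma_{-t'},\gamma_t)\,dt\,dt'
\]
are bounded in $L^1(T^1\Sigma)$. By the theorem of Koml\'os, their Ces\`aro means along a common subsequence converge almost everywhere to finite limits $u$ and $\Phi$. We define $u$ everywhere as the upper limit.

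For fixed $T$, the difference $\Phi_N\circ g_T-\Phi_N$ tends to zero in $L^1$. So $\Phi$ is almost everywhere constant, by ergodicity. In the same way, replacing $[0,N]$ by $[T,N+T]$ does not change $u$ almost everywhere. The triangle inequality now gives, for each $T>0$ and almost every $v$,
\begin{equation}\label{e.two}
\Phi\leqslant u(v)+u(-v),\qquad u(v)\leqslant W(\gamma_0,\gamma_T)+u(g_Tv).
\end{equation}

Let $U(\xi)$ be the value of $u$ on the vector at $x_0$ that points to $\xi$. By \eqref{e.lip}, if $v$ points to $\xi$ and is based within a bounded distance of $x_0$, then $u(v)=U(\xi)+O(1)$. So $U$ is finite almost everywhere, and it is bounded above on some set $E$ with $\nu_{x_0}(E)>1/2$. Every half-circle seen from $x_0$ meets $E$ in positive measure.

The first inequality in \eqref{e.two} bounds $U(\xi)+U(\eta)$ from below, for almost every pair with $\angle_{x_0}(\xi,\eta)\geqslant\pi/2$. Taking $\eta\in E$, we see that $U$ is essentially bounded below. By cocompactness, so is $u$.

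Now let $x\in\HH^2$ with $T=d(x,x_0)>0$. Consider the vectors $v$ based in $B(x,1)$ that point to some $\xi\in E$ with $\angle_{x_0}(x,\xi)\geqslant\pi/2$. They form a set of positive measure. For each of them, $\gamma_T$ is within a bounded distance of $x_0$, so $u(g_Tv)$ is bounded above. The second inequality in \eqref{e.two} then bounds $W(\gamma_0,\gamma_T)$, and hence $W(x,x_0)$, from below, independently of $x$. By cocompactness, $W$ is bounded below.

\smallskip
Thus $d(x_0,hx_0)\leqslant\delta D(1,h)+C$ for all $h\in\Pi$. Apply this to $ah^ka^{-1}$, where $a\in\Gamma$, and let $k\to\infty$. We find that the translation length of $aha^{-1}$ on $\HH^2$ is at most $\delta D(1,h)$, for every $a$. So every length function is bounded on the $\Gamma$-orbit of $\Sigma$ in Teichm\"uller space, and this orbit is relatively compact. By proper discontinuity, $\Gamma$ has finite image in $\mathrm{Out}(\Pi)$. The kernel is the product of $\Pi$ with its finite centraliser. Hence $\Pi$ has finite index in $\Gamma$, contrary to the hypothesis.
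\end{proof}

\end{document}
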